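# A short proof of the density theorems for approximately uniformly minimal and uniformly complete exponential systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nitzan proved sharp density bounds for exponential systems that are approximately uniformly minimal, or approximately uniformly complete, on a set of finite measure. We prove both bounds by attaching a small orthogonal coordinate to each exponential and counting dimensions. The proof uses only orthogonal projections, Plancherel's theorem, Cauchy–Schwarz and dominated convergence. It also settles the endpoint left open in Nitzan's sharpness statement.

## 1. The theorem and its history

Let $S\subset\mathbb R$ be measurable, possibly unbounded, with $0<|S|<\infty$. Regard $e_x(t)=e^{2\pi ixt}$ as an element of $L^2(S)$, so that $\|e_x\|^2=|S|$. For $f\in L^2(S)$ write $\widehat f(x)=\langle f,e_x\rangle$.

Let $\Lambda\subset\mathbb R$ be uniformly discrete: distinct points of $\Lambda$ are at distance at least $\sigma>0$. Let $(\delta_\lambda)_{\lambda\in\Lambda}$ be the standard basis of $\ell^2(\Lambda)$. The Beurling densities of $\Lambda$ are

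$$
D^+(\Lambda)=\lim_{r\to\infty}\max_{|I|=r}\frac{\#(\Lambda\cap I)}{r},
\qquad
D^-(\Lambda)=\lim_{r\to\infty}\min_{|I|=r}\frac{\#(\Lambda\cap I)}{r},
$$

where $I$ runs over closed intervals.

**Theorem** (Nitzan [5, Theorems 1.2 and 1.6]). *Let $0\le d<1$ and $M<\infty$.*

**(A) Approximate uniform minimality.** *Suppose that for every $\lambda\in\Lambda$ there is $g_\lambda\in L^2(S)$ with*

$$
\|g_\lambda\|\le M,\qquad \big\|\widehat{g_\lambda}|_\Lambda-\delta_\lambda\big\|_{\ell^2(\Lambda)}\le d .
$$

*Then $D^+(\Lambda)\le |S|/(1-d^2)$.*

**(B) Approximate uniform completeness.** *Suppose that for every $x\in\mathbb R$ there is $p_x=\sum_{\lambda\in\Lambda}a_\lambda(x)e_\lambda$ with*

$$
\|a(x)\|_{\ell^2(\Lambda)}\le M,\qquad \|e_x-p_x\|^2\le d^2|S| .
$$

*Then $D^-(\Lambda)\ge(1-d^2)|S|$.*

The sum defining $p_x$ may be finite or a series convergent in $L^2(S)$. Remark 1 covers series that converge only locally. A uniformly complete system in the sense of [5] satisfies the hypothesis of (B) for every $d>0$. It therefore has $D^-(\Lambda)\ge|S|$, which is [5, Theorem 1.4].

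### Previous work

For bounded $S$, Landau [3] proved $D^+\le|S|$ for Riesz sequences of exponentials and $D^-\ge|S|$ for frames. Olevskii and Ulanovskii [7] proved (A) for compact $S$ and showed that it is sharp. Nitzan and Olevskii [6] gave a simple proof of Landau's theorems, and obtained (A) with $d=0$ for all $S$ of finite measure. Ahn, Clark, Nitzan and Sullivan [1] simplified that method further in the Gabor setting.

The only proof of the full theorem that I know of is Nitzan's [5].

- For (A), it applies a lemma of [7] on Hilbert–Schmidt perturbations of the identity, proved there by singular value inequalities. The lemma selects a large subspace on which the matrix $(\langle g_\lambda,e_\mu\rangle)$ is bounded below. The projection onto the corresponding space of exponential sums is then localized with the help of the $g_\lambda$.
- For (B), it reduces to bounded $S$ and moves $\Lambda$ into a fine lattice, using a Bessel inequality and a perturbation lemma. It then constructs an approximate dual system for the complementary frequencies on the complementary set, applies (A), and lets the mesh tend to zero.

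### What is new

We replace $e_\lambda$ by

$$
v_\lambda=e_\lambda+\tau\delta_\lambda\in L^2(S)\oplus\ell^2(\Lambda).
$$

These vectors have lower Riesz bound $\tau^2$, whatever $S$ and $\Lambda$ are. The replacement adds only $\tau^2M^2$ to the squared error in either hypothesis.

After one common lemma, (A) and (B) each take a few lines, and neither depends on the other. The subspace selection, the Bessel inequality, the perturbation lemma, the lattice and the passage to complements are all removed. Section 2 contains the entire proof.

Nitzan shows that (B) is sharp "up to the end point". Section 3 reproves this and adds a new fact: **for $d>0$, equality in (B) never holds.**

Two ingredients are borrowed. Computing a dimension by integrating $\|Pe_x\|^2$, and bounding the tails through a lower Riesz bound, is the method used for Riesz sequences in [1], following [6]. Appending a multiple of the identity is the familiar augmented form of Tikhonov regularization, or ridge regression [4]; see [2] for ridge regression in sampling problems. No result from these papers is assumed below.

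## 2. Proof of the theorem

Let $H=L^2(S)\oplus\ell^2(\Lambda)$, and regard the two summands as orthogonal subspaces of $H$. Fix $\tau>0$ and put $v_\lambda=e_\lambda+\tau\delta_\lambda$. For $F\subset\Lambda$, let $P_F$ be the orthogonal projection of $H$ onto the closed span of $\{v_\lambda:\lambda\in F\}$.

Throughout, $I$ is a closed interval of length $r$, and $N=\#(\Lambda\cap I)$. The notation $o(r)$ refers to $r\to\infty$ with $\tau$ fixed, uniformly in the position of $I$.

**Lemma.** *Every orthogonal projection $Q$ of finite rank in $H$ satisfies*

$$
\operatorname{rank}Q=\int_{\mathbb R}\|Qe_x\|^2\,dx+\sum_{\lambda\in\Lambda}\|Q\delta_\lambda\|^2. \tag{1}
$$

*Moreover,*

$$
\int_{\mathbb R\setminus I}\|P_{\Lambda\cap I}\,e_x\|^2\,dx+\int_I\|P_{\Lambda\setminus I}\,e_x\|^2\,dx=o(r). \tag{2}
$$

*Proof.* By Plancherel's theorem, every $h\in H$ satisfies

$$
\|h\|^2=\int_{\mathbb R}|\langle h,e_x\rangle|^2\,dx+\sum_{\lambda\in\Lambda}|\langle h,\delta_\lambda\rangle|^2 .
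$$

Summing over an orthonormal basis of the range of $Q$ gives (1).

For (2), put $k=|\widehat{\mathbf 1_S}|^2\in L^1(\mathbb R)$, so that $|\langle v_\lambda,e_x\rangle|^2=k(x-\lambda)$. The norm $\|P_Fe_x\|$ is the supremum of $|\langle v,e_x\rangle|$ over finite sums $v=\sum_{\lambda\in F}c_\lambda v_\lambda$ with $\|v\|\le1$. The $\ell^2$ component of such a $v$ is $\tau c$, so $\|c\|\le1/\tau$. By Cauchy–Schwarz,

$$
\|P_Fe_x\|^2\le\tau^{-2}\sum_{\lambda\in F}k(x-\lambda).
$$

Insert this bound in (2) and substitute $x=\lambda+u$. A pair $(\lambda,u)$ contributes when exactly one of $\lambda$ and $\lambda+u$ lies in $I$, that is, when $\lambda\in I\triangle(I-u)$. This set consists of two intervals of length $\min(|u|,r)$. So the left side of (2) is at most

$$
\frac1{\tau^2}\int_{\mathbb R}k(u)\,\#\big(\Lambda\cap(I\triangle(I-u))\big)\,du
\le\frac2{\tau^2}\int_{\mathbb R}k(u)\Big(1+\frac{\min(|u|,r)}{\sigma}\Big)du .
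$$

After division by $r$, the last integral tends to $0$ by dominated convergence. ∎

**Proof of (A).** Let $Q=P_{\Lambda\cap I}$. The $v_\lambda$ are linearly independent, so $Q$ has rank $N$.

The vector $w_\lambda=\widehat{g_\lambda}|_\Lambda-\tau g_\lambda$ belongs to $H$ by hypothesis. It is orthogonal to every $v_\mu$, since

$$
\langle w_\lambda,v_\mu\rangle=\tau\,\widehat{g_\lambda}(\mu)-\tau\langle g_\lambda,e_\mu\rangle=0 .
$$

Hence

$$
\|Q\delta_\lambda\|^2=\|Q(\delta_\lambda-w_\lambda)\|^2\le\|\delta_\lambda-w_\lambda\|^2\le d^2+\tau^2M^2 .
$$

Also $Q\delta_\lambda=0$ for $\lambda\notin I$. In (1), use $\|Qe_x\|^2\le|S|$ on $I$ and use (2) outside $I$. This gives

$$
N\le |S|\,r+o(r)+(d^2+\tau^2M^2)N .
$$

Choose $I$ to maximize $N$, divide by $r$, and let $r\to\infty$. We obtain $(1-d^2-\tau^2M^2)D^+(\Lambda)\le|S|$. Now let $\tau\to0$. ∎

**Proof of (B).** Let $Q=P_\Lambda-P_{\Lambda\setminus I}$. This is an orthogonal projection whose range is spanned by the vectors $Qv_\lambda$ with $\lambda\in\Lambda\cap I$. So its rank is at most $N$.

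The vector $\sum_\lambda a_\lambda(x)v_\lambda=p_x+\tau a(x)$ lies in the range of $P_\Lambda$. Its squared distance from $e_x$ is

$$
\|e_x-p_x\|^2+\tau^2\|a(x)\|^2\le d^2|S|+\tau^2M^2 .
$$

By Pythagoras' theorem,

$$
|S|-d^2|S|-\tau^2M^2\le\|P_\Lambda e_x\|^2=\|Qe_x\|^2+\|P_{\Lambda\setminus I}\,e_x\|^2 . \tag{3}
$$

Integrate over $I$ and apply (1) and (2):

$$
\big((1-d^2)|S|-\tau^2M^2\big)\,r\le N+o(r). \tag{4}
$$

Choose $I$ to minimize $N$, divide by $r$, and let $r\to\infty$. We obtain $(1-d^2)|S|-\tau^2M^2\le D^-(\Lambda)$. Now let $\tau\to0$. ∎

## 3. Sharpness and the endpoint

Fix $0<d<1$. The two examples below are known, and are included so that the sharpness statements are also proved here.

**Equality can hold in (A)** (Olevskii and Ulanovskii [7]). Take $\Lambda=\mathbb Z$, $S=[0,1-d^2]$ and $g_n=e_n$. Then $\delta_n-\widehat{g_n}|_{\mathbb Z}$ is the sequence of Fourier coefficients of $e_n\mathbf 1_{(1-d^2,1]}$ on $[0,1]$. Its norm is $d$, and $D^+(\mathbb Z)=1=|S|/(1-d^2)$.

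**The constant in (B) is best possible** (a variant of the example of Nitzan and Pai in [5]). Take $\Lambda=\mathbb Z$ and $0<\varepsilon<1$. Choose a finite union of intervals $T\subset[0,\varepsilon)+\mathbb Z$ with $|T|=d^2(1-\varepsilon)/(1-d^2)$, and put $S=[\varepsilon,1)\cup T$. Then

$$
|T|=d^2|S|,\qquad (1-d^2)|S|=1-\varepsilon .
$$

Let $p_x$ be the $1$-periodic function equal to $0$ on $[0,\varepsilon)$ and to $e_x$ on $[\varepsilon,1)$. Its Fourier series converges in $L^2(S)$, its coefficients have $\ell^2$ norm at most $1$, and

$$
\|e_x-p_x\|^2=|T|=d^2|S| .
$$

So the hypothesis of (B) holds, while $D^-(\mathbb Z)=1$ exceeds $(1-d^2)|S|$ by only $\varepsilon$. To obtain finite sums, run the construction with $\varepsilon/2$ and a slightly smaller $d$, and truncate each series.

One cannot reach $\varepsilon=0$ with any choice of $S$ and $\Lambda$.

**Proposition.** *If the hypothesis of (B) holds with $0<d<1$, then $D^-(\Lambda)>(1-d^2)|S|$.*

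*Proof.* We may assume $M\ge1$. By dominated convergence there is $0<\rho<\sigma$ such that

$$
\|e_u-e_0\|^2\le\tfrac12d^2|S|\qquad(0\le u\le\rho).
$$

For $x\in[\lambda,\lambda+\rho]$ with $\lambda\in\Lambda$, we may therefore take $p_x=e_\lambda$. For such $x$, inequality (3) holds with $\tfrac12d^2|S|$ added to its left side.

The intervals $[\lambda,\lambda+\rho]$ are disjoint, and at least $N-1$ of them lie in $I$. So (4) holds with $\kappa(N-1)$ added to its left side, where $\kappa=\tfrac12\rho d^2|S|>0$ does not depend on $\tau$ or $I$. Taking the same limits as before gives

$$
(1-d^2)|S|+\kappa D^-(\Lambda)\le D^-(\Lambda).
$$

The density $D^-(\Lambda)$ is finite, and it is positive by (B). The claim follows. ∎

## 4. Remarks

**1. Local convergence.** Part (B) remains true if the series for $p_x$ converges in $L^2$ only on bounded subsets of $S$. Run the proof in $L^2(S_R)$, where $S_R=S\cap[-R,R]$, keeping the error bound $d^2|S|$. It gives $D^-(\Lambda)\ge|S_R|-d^2|S|$, and we let $R\to\infty$. The Proposition extends in the same way, since the same $\rho$ and $\kappa$ work for every $R$.

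**2. Higher dimensions.** The proof in Section 2 works in $\mathbb R^n$, with $I$ a cube of side $r$ and with $r^n$ in place of the length of $I$. Only the count in the Lemma changes. Packing disjoint balls of radius $\sigma/2$ gives

$$
\#\big(\Lambda\cap(I\triangle(I-u))\big)\le C_{n,\sigma}\,r^{n-1}\big(1+\min(|u|,r)\big)\qquad(r\ge1).
$$

So the left side of (2) is $o(r^n)$.
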